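# A short proof of the Naito–Sagaki character formulas for level-zero van der Kallen modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naito and Sagaki expressed the graded characters of the global and local level-zero van der Kallen modules in terms of nonsymmetric Macdonald polynomials at $t=\infty$. We prove both formulas, for all untwisted types and all weights, from the basic structure theory of extremal weight modules and textbook properties of Macdonald polynomials. The proof uses no path model, quantum Bruhat graph or semi-infinite Bruhat order. These are replaced by the Cauchy–Schwarz inequality and a sign check on extremal coefficients.

## 1. Introduction

### The theorem

Let $\mathfrak g$ be a finite-dimensional simple Lie algebra with simple roots $\alpha_i$ ($i\in I$), highest root $\theta$, weight lattice $P$, coroot lattice $Q^\vee$, Weyl vector $\rho$, Weyl group $W$ and longest element $w_0$. Let $U$ be the corresponding untwisted quantum affine algebra. Its Chevalley generators are $\mathsf e_i,\mathsf f_i$ for $i\in I_{\rm af}=I\sqcup\{0\}$, and $\alpha_0=\delta-\theta$.

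Write a level-zero weight as $\nu=\bar\nu+(\deg\nu)\delta$, with classical part $\bar\nu\in P$. The affine Weyl group is $W_{\rm af}=W\ltimes\{\tau_\eta:\eta\in Q^\vee\}$, where $\tau_\eta\nu=\nu-\langle\bar\nu,\eta\rangle\delta$. We write $\operatorname{ch}$ for graded characters, with $q=e^\delta$.

Fix a dominant weight $\lambda=\sum_{k\in I}m_k\varpi_k$. Let $V=V(\lambda)$ be the level-zero extremal weight module. It has extremal vectors $v_x$ of weight $x\lambda$ and Demazure submodules $V_x=U^-v_x$, for $x\in W_{\rm af}$.

The module $V$ embeds in $\bigotimes_kV(\varpi_k)^{\otimes m_k}$. Each tensor factor has an invertible operator $z_{k,j}$ ($1\le j\le m_k$) of degree $1$ that commutes with the Chevalley generators. Let $A$ be the algebra of polynomials in the $z_{k,j}^{-1}$ that are symmetric in $j$ for each $k$. It acts on $V$ [BN]. Let $A_+\subset A$ be the ideal of polynomials without constant term.

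Let $W^{\max}$ be the set of longest representatives of the cosets in $W/W_\lambda$, where $W_\lambda$ is the stabilizer of $\lambda$. For $w\in W^{\max}$, the global and local van der Kallen modules are
$$
\mathbb K_w=V_w\Big/\sum_{y\in W,\;y>w}V_y,\qquad
\mathbf K_w=V_w\Big/\Big(A_+V_w+\sum_{y\in W,\;y>w}V_y\Big).
$$
Naito and Sagaki index these modules by shortest representatives. The modules are the same, because $V_y$ depends only on $yW_\lambda$ and both choices induce the same Bruhat order on $W/W_\lambda$.

**Theorem (Naito–Sagaki [NS]).** *Let $w\in W^{\max}$. Put $\epsilon_k=1$ if $ws_k>w$, and $\epsilon_k=0$ otherwise. Then*
$$
\operatorname{ch}\mathbb K_w=\Big(\prod_{k\in I}\prod_{r=1}^{m_k-\epsilon_k}(1-q^{-r})\Big)^{-1}E_{w\lambda}(q,\infty),
\qquad
\operatorname{ch}\mathbf K_w=E_{w\lambda}(q,\infty).
$$

### Earlier proofs

There are two proofs in [NS]. The first uses:

- the realization of Demazure crystals by semi-infinite Lakshmibai–Seshadri paths [INS, NS16];
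- a formula for $E_{w\lambda}(q,\infty)$ in terms of quantum Lakshmibai–Seshadri paths [NNS1], derived from the alcove walk formula of [OS];
- a case analysis of certain subsets $\mathrm{EQB}(w)$ of the quantum Bruhat graph, building on [NNS2].

The second proof [NS, Appendix A] is the simplest I know of. It gives the formula for $\mathbb K_w$ only, by descending induction on $w$. It uses the semi-infinite path model, a unique-maximum theorem for the semi-infinite Bruhat order, and the Cherednik–Orr recursion [CO, NNS2]. Its base case $w=w_0$ is quoted from [NNS1], where it is a main theorem, proved with both path models and the alcove walk formula.

For current algebras, analogous results were obtained by geometric and homological methods in [Kat, FKM, FKMO].

### What is new

The contribution is a proof of both formulas that assumes none of the results just listed. It quotes only the facts stated in Section 2, which belong to the foundations of the earlier proofs as well. None of these facts relates a module to a Macdonald polynomial. There are two main simplifications.

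1. One elementary estimate (Lemma 1) gives both the base case and the freeness of $V_w$ over $A$.
2. The inductive step reduces to extremal elements of the crystal. There it is forced by the nonnegativity of one coefficient of a Macdonald polynomial. This replaces both the analysis of $\mathrm{EQB}(w)$ and the unique-maximum theorem.

Several ideas are borrowed. The descending induction follows [Kat] and [NS, Appendix A]. Characterizing Demazure characters by a difference equation is an idea from [Kat, Theorem A]. Pushing crystal elements towards extremal ones goes back to [AK, K02].

Some intermediate statements are also known, and we prove them directly. Proposition 3(b) is the Cherednik–Orr recursion. Proposition 3(c) follows from [OS]; see also [CF]. Lemmas 5 and 6 are known through the path model [NS16, NNS1].

The theorem is trivial for $\lambda=0$, so we assume $\lambda\neq0$.

## 2. Quoted facts and notation

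### Demazure crystals

Let $\mathbf B$ be the crystal basis of $V$, with global basis $\{G(b)\}$, and write $v_x=G(u_x)$. Let $\phi_ib=\tilde f_i^{\max}b$ be the bottom element of the $i$-string through $b$. A subset has the *$i$-string property* if it meets each $i$-string in the empty set, in the bottom element alone, or in the whole string.

The following facts are due to Kashiwara [K05, §2.8]. Here $x\in W_{\rm af}$ and $i\in I_{\rm af}$.

- **(K1)** $V_x$ is spanned by $G(\mathbf B_x)$ for a subset $\mathbf B_x\subset\mathbf B$ that has the $i$-string property for every $i$.
- **(K2)** If $\langle x\lambda,\alpha_i^\vee\rangle\le0$, then $\mathbf B_{s_ix}=\phi_i^{-1}(\mathbf B_x)$.
- **(K3)** If $\beta$ is a positive real root and $\langle x\lambda,\beta^\vee\rangle\ge0$, then $V_{s_\beta x}\subset V_x$.

For (K2), apply the result of [K93] recalled at the start of [K05, §2.8] to the $i$-th $\mathfrak{sl}_2$. It says that $\sum_r\mathsf e_i^rV_x$ is spanned by the global basis elements of the $i$-strings that meet $\mathbf B_x$. This sum equals $V_{s_ix}$: it is $U^-$-stable and contains $v_{s_ix}$, while $V_{s_ix}$ is $\mathsf e_i$-stable and contains $V_x$.

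By (K1) and (K2), for all $x$ and $i$,
$$
\phi_i^{-1}(\mathbf B_x)=\mathbf B_x\cup\mathbf B_{s_ix}.\tag{1}
$$

### The action of symmetric polynomials

Put $J=\{k\in I:m_k>0\}$. For $k\in J$ let $d_k=\prod_jz_{k,j}^{-1}$, which has degree $-m_k$. Let $L$ be the free abelian group on the $d_k$, and let $L^+$ be the monoid they generate. For $\eta\in Q^\vee$ put $d^\eta=\prod_{k\in J}d_k^{\langle\varpi_k,\eta\rangle}$.

Let $\Sigma$ be the set of products of Schur polynomials $\prod_{k\in J}s_{\pi_k}(z_{k,1}^{-1},\dots,z_{k,m_k}^{-1})$ in which each partition $\pi_k$ has fewer than $m_k$ parts. The elements $\sigma g$, with $\sigma\in\Sigma$ and $g\in L^+$, form the Schur basis of $A$.

Let $B$ be the connected component of $\mathbf B$ containing the $u_x$, and put $B_x=B\cap\mathbf B_x$. We use the Beck–Nakajima structure theorem for $V$ in the following form. See [BN, §4], in particular Proposition 4.10 and Theorem 4.16, together with the PBW basis [BN, Theorem 3.13] and the description of $V(\varpi_k)$ in [K02, §5].

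- **(B1)** $L$ acts on $V$, with $d^\eta v_x=v_{x\tau_\eta}$. The rule $gG(b)=G(gb)$ defines a free action of $L$ on $B$ that commutes with the Kashiwara operators.
- **(B2)** $B/L$ is finite; it is the crystal of a tensor product of finite-dimensional fundamental modules. Its classical weights lie in the convex hull of $W\lambda$. For $w\in W$, the only orbit of classical weight $w\lambda$ is $Lu_w$.
- **(B3)** The map $(\sigma,b)\mapsto\sigma G(b)$ is a bijection from $\Sigma\times B$ onto the global basis. Writing $\sigma G(b)=G(\sigma b)$, the map $b\mapsto\sigma b$ commutes with the Kashiwara operators.
- **(B4)** The part of $V_1$ of classical weight $\lambda$ is $Av_1$. Here $1$ is the identity of $W$.

In particular $d^\eta\mathbf B_x=\mathbf B_{x\tau_\eta}$. For $w,y\in W$ and $k\in J$, (K3) gives
$$
B_y\subset B_w\ \text{ if }y\ge w,\qquad d_kB_w\subset B_{ws_k}\ \text{ if }ws_k>w.\tag{2}
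$$
For the second inclusion take $x=ws_k$ and $\beta=\delta-w\alpha_k$. Then $\langle x\lambda,\beta^\vee\rangle=m_k$ and $s_\beta x=w\tau_{\alpha_k^\vee}$.

### Demazure operators

Characters of subsets of $B_x$ lie in $\mathbb Q((q^{-1}))[P]$. We write $[f]_\nu$ for the coefficient of $e^\nu$ in $f$, for $\nu\in P$. For $i\in I_{\rm af}$ define a $\mathbb Q((q^{-1}))$-linear operator by
$$
D_ie^\nu=\frac{e^\nu-e^{s_i\nu+\alpha_i}}{1-e^{\alpha_i}}.
$$
If $\langle\nu,\alpha_i^\vee\rangle\le0$, this equals $e^\nu+e^{\nu+\alpha_i}+\dots+e^{s_i\nu}$. Otherwise it is supported in the interior of the segment $[\nu,s_i\nu]$. Also, $D_i$ fixes $s_i$-invariant elements. Hence
$$
D_i\operatorname{ch}Y=\operatorname{ch}\phi_i^{-1}(Y)\quad\text{if }Y\subset B_x\text{ has the }i\text{-string property}.\tag{3}
$$

Now let $i\in I$, let $f$ be supported in the convex hull of $W\lambda$, and let $\nu\in W\lambda$. Since $\nu$ is an extreme point of the hull,
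$$
[D_if]_\nu=[f]_{\nu^-},\quad\text{where }\nu^-\in\{\nu,s_i\nu\}\text{ satisfies }\langle\nu^-,\alpha_i^\vee\rangle\le0.\tag{4}
$$

### Steps

A *step* $w'\to w$ consists of $w'\in W^{\max}$ and $w=s_iw'$, where $i\in I$ and $\langle w'\lambda,\alpha_i^\vee\rangle>0$. Its *root* is the positive root $\beta=w'^{-1}\alpha_i$. The positive roots made negative by $w$ are $\beta$ and those made negative by $w'$. Thus $w>w'$ and $w\in W^{\max}$. Every element of $W^{\max}$ lies on a chain of steps from the longest element of $W_\lambda$ to $w_0$.

Let $L_w$ be the monoid generated by the $d_k$ with $k\in J$ and $ws_k<w$. Its character is
$$
p_w=\prod_{k\in J,\;ws_k<w}(1-q^{-m_k})^{-1}.
$$
If the root of a step is not simple, then $L_w=L_{w'}$. If it is $\alpha_k$, then $k\in J$, $w=w's_k$ and $L_w=L_{w'}\times\{1,d_k,d_k^2,\dots\}$.

### Macdonald polynomials

Put $T_i=s_i+(t-1)D_i$ for $i\in I_{\rm af}$. These are $t^{1/2}$ times the Demazure–Lusztig operators of [M, §4.3], and $(T_i-t)(T_i+1)=0$. We use three standard properties of $E_\mu=E_\mu(q,t)\in\mathbb Q(q,t)[P]$, from [M, §§5.2, 5.4].

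- **(M1)** *Triangularity.* For $\mu\in W\lambda$, the polynomial $E_\mu$ is supported in the convex hull of $W\lambda$, and $[E_\mu]_\mu=1$. Moreover $[E_\lambda]_\mu=0$ if $\mu\ne\lambda$.
- **(M2)** *Eigenvalue equation.* If $\xi\in Q^\vee$ is dominant and $\tau_\xi=s_{i_1}\cdots s_{i_N}$ is reduced, then
$$T_{i_1}\cdots T_{i_N}E_{w_0\lambda}=t^Nq^{-\langle w_0\lambda,\xi\rangle}E_{w_0\lambda}.$$
- **(M3)** *Intertwiners.* For a step $w'\to w=s_iw'$ with root $\beta$, put $a=\langle\lambda,\beta^\vee\rangle$ and $h=\langle\rho,\beta^\vee\rangle$. Then
$$E_{w\lambda}=(T_i+\gamma)E_{w'\lambda},\qquad\gamma=\frac{t-1}{q^at^h-1}.$$

For example, $E_{-\varpi}=e^{-\varpi}+\frac{1-t}{1-qt}e^{\varpi}$ in type $A_1$.

## 3. An estimate along one translation

Identify the real spans of $P$ and $Q^\vee$ by a $W$-invariant inner product. Fix $\xi\in Q^\vee$ that is a positive multiple of $-w_0\lambda$, and fix a reduced expression $\tau=\tau_\xi=s_{i_1}\cdots s_{i_N}$. Put
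$$
n=-\langle w_0\lambda,\xi\rangle=|\lambda|\,|\xi|,\qquad D_\tau=D_{i_1}\cdots D_{i_N}.
$$

**Lemma 1.** *Let $\nu_0,\dots,\nu_N$ be level-zero weights with $|\bar\nu_N|\le|\lambda|$ and $\nu_{j-1}\in[\nu_j,s_{i_j}\nu_j]$ for all $j$. Then $\deg\nu_0\le\deg\nu_N+n$, and equality forces $\bar\nu_0=w_0\lambda$.*

*Proof.* Let $y=\tau_\zeta\bar y\le\tau$ in the ordinary Bruhat order of $W_{\rm af}$, with $\bar y\in W$. We first check the standard fact that $\zeta=\xi$ or $|\zeta|<|\xi|$.

In the affine action on $\mathbb R\otimes Q^\vee$ we have $\zeta=y(0)$. One descends from $\tau$ to $y$ by moves $y'\mapsto s_Hy'$, where the hyperplane $H$ separates the fundamental alcove from its image under $y'$. Such a move does not increase $|y'(0)|$, and it preserves this norm only if $H$ contains $0$ or $y'(0)$. If $y'(0)=\xi$ and $0\in H$, then also $\xi\in H$, because $\xi$ is dominant. So the point $\xi$ stays fixed until its norm drops, as claimed.

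By Cauchy–Schwarz,
$$
\deg y\nu_N-\deg\nu_N=-\langle\bar y\bar\nu_N,\zeta\rangle\le|\lambda|\,|\xi|=n.
$$
Equality forces $\zeta=\xi$ and $\bar y\bar\nu_N=w_0\lambda$. The lemma follows, because $\nu_0$ is a convex combination of the weights $y\nu_N$ with $y$ a subword product of $s_{i_1}\cdots s_{i_N}$. ∎

**Corollary 2.** *Let $f\in\mathbb Q((q^{-1}))[P]$ be supported in the convex hull of $W\lambda$. If $D_\tau f=q^nf$ and $[f]_{w_0\lambda}=0$, then $f=0$.*

*Proof.* Otherwise let $e^\nu$, with $\nu\in P+\mathbb Z\delta$, be a monomial of maximal degree in $f$. Then $e^{\nu+n\delta}$ occurs in $D_\tau e^{\nu_N}$ for some monomial $e^{\nu_N}$ of $f$. This gives a sequence as in Lemma 1 with $\nu_0=\nu+n\delta$. By maximality of $\deg\nu$, equality holds in that lemma. So $\bar\nu=w_0\lambda$, a contradiction. ∎

The character of $B_{w_0}$ satisfies this difference equation. To see this, put $x_j=s_{i_{j+1}}\cdots s_{i_N}w_0$, so that $x_0=\tau w_0$ and $x_N=w_0$. The positive root $\beta_j=s_{i_N}\cdots s_{i_{j+1}}\alpha_{i_j}$ is made negative by $\tau$, so $\langle\bar\beta_j,\xi\rangle>0$. Therefore
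$$
x_{j-1}=s_{i_j}x_j,\qquad\langle x_j\lambda,\alpha_{i_j}^\vee\rangle=\langle w_0\lambda,\beta_j^\vee\rangle<0.\tag{5}
$$
Moreover $B_{x_0}=d^{w_0\xi}B_{w_0}$, and $d^{w_0\xi}$ has degree $n$. By (K2) and (3),
$$
D_\tau\operatorname{ch}B_{w_0}=q^n\operatorname{ch}B_{w_0}.\tag{6}
$$

## 4. Macdonald polynomials at $t=\infty$

**Proposition 3.** *The limits $F_w=E_{w\lambda}(q,\infty)$ exist for all $w\in W^{\max}$, and they have the following properties.*

(a) *$D_\tau F_{w_0}=q^nF_{w_0}$.*

(b) *For a step $w'\to w=s_iw'$, we have $(D_i-1)F_w=(p_{w'}/p_w)F_{w'}$.*

(c) *For $\nu\in W\lambda$, we have $[F_w]_\nu\in\mathbb Z_{\ge0}[q^{\pm1}]$.*

*Proof.* (a) Write $E_{w_0\lambda}=t^r(f+O(t^{-1}))$ with $0\ne f\in\mathbb Q(q)[P]$. Since $t^{-1}T_i\to D_i$ as $t\to\infty$, (M2) gives $D_\tau f=q^nf$. By Corollary 2, $[f]_{w_0\lambda}\ne0$. Since $[E_{w_0\lambda}]_{w_0\lambda}=1$, it follows that $r=0$. So $F_{w_0}$ exists and equals $f$.

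(b) By (M3) and the quadratic relation,
$$
(T_i+1-t-\gamma)E_{w\lambda}=(t+\gamma)(1-\gamma)E_{w'\lambda}.
$$
If $\beta$ is not simple, then $h>1$ and $\gamma\to0$. If $\beta=\alpha_k$, then $h=1$ and $\gamma\to q^{-m_k}$. In both cases $1-\gamma\to p_{w'}/p_w\neq0$. Divide by $t$ and let $t\to\infty$. By descending induction, all the limits exist and (b) holds.

(c) We have $t-1+\gamma=q^at^h\gamma$. So (M3) and (4) give, for $\nu\in W\lambda$,
$$
[E_{w\lambda}]_\nu=
\begin{cases}
t\,[E_{w'\lambda}]_{s_i\nu}+\gamma\,[E_{w'\lambda}]_\nu&\text{if }\langle\nu,\alpha_i^\vee\rangle>0,\\[2pt]
[E_{w'\lambda}]_{s_i\nu}+q^at^h\gamma\,[E_{w'\lambda}]_\nu&\text{otherwise.}
\end{cases}
$$
Call an element of $\mathbb Q(q)((t^{-1}))$ *nonnegative* if it is zero or its leading coefficient lies in $\mathbb Z_{\ge0}[q^{\pm1}]$. Sums and products of nonnegative elements are nonnegative, and $q$, $t$, $\gamma$ are nonnegative. Start from $E_\lambda$, using (M1), and ascend by steps. Then every $[E_{w\lambda}]_\nu$ with $\nu\in W\lambda$ is nonnegative. Its limit is either $0$ or its leading coefficient. ∎

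## 5. Three lemmas on the crystal

**Lemma 4.** *Let $Y\subset B$ be nonempty and $L$-stable, with $\tilde f_iY\subset Y\cup\{0\}$ for all $i\in I_{\rm af}$. Then $Y=B$.*

*Proof.* Let $\mu$ be the sum of the classical weights of the finite set $Y/L$. This set meets each $i$-string of $B/L$ in a lower segment. Such a segment contributes at most $0$ to $\langle\mu,\alpha_i^\vee\rangle$, with equality only if it is empty or the whole string.

Since $\mu$ has level zero, a linear combination of the numbers $\langle\mu,\alpha_i^\vee\rangle$, $i\in I_{\rm af}$, with positive coefficients vanishes. So they all vanish, and $Y$ is a union of $i$-strings for every $i$. As $B$ is connected, $Y=B$. ∎

Write $b\sim b'$ if $b$ and $b'$ belong to exactly the same sets $B_x$, $x\in W_{\rm af}$. This relation is preserved by $L$, and by each $\phi_i$ because of (1). By (K1), all non-bottom elements of an $i$-string are equivalent.

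**Lemma 5.** *Every $b\in B$ is equivalent to some $u_y$ with $y\in W_{\rm af}$.*

*Proof.* The set of such $b$ is nonempty and $L$-stable. Suppose $b\sim u_y$ and $\tilde f_ib\ne0$. Then either $\tilde f_ib\sim b$, or $\tilde f_ib=\phi_ib\sim\phi_iu_y\in\{u_y,u_{s_iy}\}$. Now apply Lemma 4. ∎

Let $O\subset B$ be an $L$-orbit and let $x\in W_{\rm af}$. Call $c\in O$ an *$x$-corner* of $O$ if, for all $\sigma\in\Sigma$ and $g\in L$,
$$
\sigma gc\in\mathbf B_x\iff g\in L^+.
$$
There is at most one $x$-corner, and we denote it by $c_x(O)$. Its existence is unaffected by replacing $x$ with $x\tau_\eta$.

The map $\phi_i:O\to\phi_iO$ is an $L$-equivariant bijection. So (K2) and (B3) show that, when $\langle x\lambda,\alpha_i^\vee\rangle\le0$,
$$
c\text{ is an }s_ix\text{-corner of }O\iff\phi_ic\text{ is an }x\text{-corner of }\phi_iO.\tag{7}
$$

**Lemma 6.** *Every orbit has a $w$-corner for every $w\in W$. The $w_0$-corner of $Lu_{w_0}$ is $u_{w_0}$.*

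*Proof.* By (B3) and (B4), $u_1$ is the $1$-corner of $Lu_1$. Applying (7) along a reduced word for $w_0$ proves the second assertion. Ascending from $w$ to $w_0$ in the same way reduces the first assertion to the case $w=w_0$.

Suppose some orbit has no $w_0$-corner. Every orbit meets $B_{w_0}$, by Lemma 4 applied to $LB_{w_0}$, and all degrees in $B_{w_0}$ are at most $0$. So among the elements of $B_{w_0}$ whose orbit has no $w_0$-corner, we can choose $b$ of maximal degree.

Put $b_0=d^{w_0\xi}b\in B_{x_0}$ and $b_j=\phi_{i_j}b_{j-1}$. By (5), (K2) and (7), we have $b_j\in B_{x_j}$, and $Lb_j$ has no $x_j$-corner. In particular $\deg b_N\le\deg b=\deg b_0-n$, by the choice of $b$.

The weights $\nu_j=\operatorname{wt}b_j$ satisfy the hypotheses of Lemma 1, so equality holds there. Hence $b$ has classical weight $w_0\lambda$, and $Lb=Lu_{w_0}$ by (B2). This orbit has a $w_0$-corner, a contradiction. ∎

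## 6. Proof of the theorem

For $w\in W^{\max}$ put
$$
K_w=B_w\setminus\bigcup_{y\in W,\;y>w}B_y.
$$
Let $C_w$ be the finite set of $w$-corners that lie in $K_w$.

**Proposition 7.** *For every $w\in W^{\max}$, we have $K_w=L_wC_w$ and $\operatorname{ch}C_w=F_w$.*

*Proof.* We use descending induction along steps.

**Base case.** Lemma 6 gives $K_{w_0}=B_{w_0}=L^+C_{w_0}$, and $L^+=L_{w_0}$. So $\operatorname{ch}B_{w_0}=p_{w_0}\operatorname{ch}C_{w_0}$. By (6) and Proposition 3(a), both $\operatorname{ch}C_{w_0}$ and $F_{w_0}$ satisfy $D_\tau f=q^nf$. By (B2), Lemma 6 and (M1), both are supported in the convex hull of $W\lambda$ and have coefficient $1$ at $w_0\lambda$. They are equal by Corollary 2.

Now let $w'\to w=s_iw'$ be a step with root $\beta$, and assume the proposition for $w$. Write $\phi=\phi_i$.

**Part 1: a set identity.** We claim that
$$
K_{w'}=\phi^{-1}(K_w)\setminus K_w.\tag{8}
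$$
For $b\in B$ let $X(b)=\{y\in W:b\in B_y\}$. By (2) this is a lower set in the Bruhat order. By definition, $b\in K_w$ exactly when $w$ is a maximal element of $X(b)$. By (1), $X(\phi b)=X(b)\cup s_iX(b)$. We also use that the maps $y\mapsto\min(y,s_iy)$ and $y\mapsto\max(y,s_iy)$ preserve the Bruhat order. This is the lifting property [BB, Proposition 2.2.7].

Suppose $b\in K_{w'}$. Then $w\in X(\phi b)$ and $w\notin X(b)$. If some $y>w$ lay in $X(\phi b)$, then $\min(y,s_iy)>w'$ would lie in $X(b)$, which is impossible. So $\phi b\in K_w$ and $b\notin K_w$.

Conversely, suppose $\phi b\in K_w$ and $b\notin K_w$. Since $X(b)\subset X(\phi b)$, we must have $w\notin X(b)$, and hence $w'\in X(b)$. If some $y>w'$ lay in $X(b)$, then $y\ne w$, and $\max(y,s_iy)>w$ would lie in $X(\phi b)$, which is impossible. So $b\in K_{w'}$. This proves (8).

**Part 2: one orbit at a time.** Fix an $L$-orbit $O$, and put
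$$
c=c_w(O),\qquad c'=c_{w'}(O),\qquad M=O\cap K_w,\qquad M'=O\cap\phi^{-1}(K_w).
$$
By (2), $c\in L^+c'$. By (7), $\phi c'=c_w(\phi O)$. The induction hypothesis therefore shows that $M$ is $\emptyset$ or $L_wc$, and that $M'$ is $\emptyset$ or $L_wc'$. We claim that
$$
M\subset M',\qquad\text{and}\qquad M'\setminus M\text{ is }\emptyset\text{ or }L_{w'}c'.\tag{9}
$$

Write $O=Lb$, and choose $u_y\sim b$ by Lemma 5. The $L$-equivariant bijection $gb\mapsto gu_y$ sends each element to an equivalent one. So it carries $c,c',M,M'$ to the corresponding objects for the orbit $Lu_y$. It is thus enough to prove (9) for $O=Lu_y$.

By (B2), $O$ then consists of all elements of $B$ of some classical weight $\nu\in W\lambda$, and $\phi O$ consists of all those of classical weight $\nu^-$. The map $\phi$ preserves degrees, because $i\ne0$.

Let $\chi=1$ if $M\neq\emptyset$, and $\chi=0$ otherwise. Define $\chi'$ from $M'$ in the same way. Since $F_w=\operatorname{ch}C_w$, we have $[F_w]_\nu=\chi q^{\deg c}$ and $[F_w]_{\nu^-}=\chi'q^{\deg c'}$. Now (4) and Proposition 3(b),(c) give
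$$
\chi'q^{\deg c'}-\chi q^{\deg c}=\frac{p_{w'}}{p_w}\,[F_{w'}]_\nu,
\qquad [F_{w'}]_\nu\in\mathbb Z_{\ge0}[q^{\pm1}].\tag{10}
$$

*Suppose $\beta$ is not simple.* Then $L_{w'}=L_w$, and the left side of (10) has no negative coefficient. If $\chi=0$, then (9) is clear. If $\chi=1$, then necessarily $\chi'=1$ and $\deg c=\deg c'$. Since $c\in L^+c'$ and each $d_k$ has negative degree, $c=c'$. So $M=M'$, and (9) holds.

*Suppose $\beta=\alpha_k$.* Then $p_{w'}/p_w=1-q^{-m_k}$, so putting $q=1$ in (10) gives $\chi=\chi'$. By (2), $d_kc'\in B_w$, that is, $d_kc'\in L^+c$. Together with $c\in L^+c'$, this gives $c=c'$ or $c=d_kc'$. Hence either $M=M'$, or $M'=L_wc'$ and $M=d_kL_wc'$. In the latter case $M'\setminus M=L_{w'}c'$. This proves (9).

**Part 3: characters.** By (8) and (9), $K_{w'}=L_{w'}C_{w'}$.

By (9) we also have $\phi K_w\subset K_w$. Since the non-bottom elements of an $i$-string are equivalent, it follows that $K_w$ has the $i$-string property. Using (3), (8), the induction hypothesis and Proposition 3(b), we obtain
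$$
p_{w'}\operatorname{ch}C_{w'}=\operatorname{ch}K_{w'}=(D_i-1)\operatorname{ch}K_w=p_w(D_i-1)F_w=p_{w'}F_{w'}.
$$
So $\operatorname{ch}C_{w'}=F_{w'}$, which completes the induction. ∎

**Proof of the Theorem.** By Lemma 6, $\mathbf B_y=\Sigma B_y$ for every $y\in W$. By (B3) and Proposition 7, $\mathbb K_w$ therefore has a weight basis indexed by $\Sigma\times K_w=\Sigma\times L_w\times C_w$. Hence
$$
\operatorname{ch}\mathbb K_w=\Big(\prod_{k\in J}\prod_{r=1}^{m_k-1}(1-q^{-r})^{-1}\Big)\,p_w\,F_w.
$$
This is the first formula.

Lemma 6 also shows that $V_w$ is a free $A$-module on the elements $G(c_w(O))$. So $A_+V_w$ is spanned by all the other global basis elements of $V_w$. Thus $\mathbf K_w$ has a weight basis indexed by $C_w$, and $\operatorname{ch}\mathbf K_w=F_w=E_{w\lambda}(q,\infty)$. ∎

## References

[AK] T. Akasaka and M. Kashiwara, Finite-dimensional representations of quantum affine algebras, *Publ. RIMS* 33 (1997).

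[BB] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.

[BN] J. Beck and H. Nakajima, Crystal bases and two-sided cells of quantum affine algebras, *Duke Math. J.* 123 (2004); arXiv:math/0212253.

[CF] I. Cherednik and E. Feigin, Extremal part of the PBW-filtration and E-polynomials, arXiv:1306.3146.

[CO] I. Cherednik and D. Orr, Nonsymmetric difference Whittaker functions, *Math. Z.* 279 (2015).

[FKM] E. Feigin, S. Kato and I. Makedonskyi, Representation theoretic realization of non-symmetric Macdonald polynomials at infinity, *J. Reine Angew. Math.* 764 (2020); arXiv:1703.04108.

[FKMO] E. Feigin, A. Khoroshkin, I. Makedonskyi and D. Orr, Peter–Weyl theorem for Iwahori groups and highest weight categories, arXiv:2307.02124.

[INS] M. Ishii, S. Naito and D. Sagaki, Semi-infinite Lakshmibai–Seshadri path model for level-zero extremal weight modules over quantum affine algebras, *Adv. Math.* 290 (2016).

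[K93] M. Kashiwara, The crystal base and Littelmann's refined Demazure character formula, *Duke Math. J.* 71 (1993).

[K02] M. Kashiwara, On level-zero representations of quantized affine algebras, *Duke Math. J.* 112 (2002); arXiv:math/0010293.

[K05] M. Kashiwara, Level zero fundamental representations over quantized affine algebras and Demazure modules, *Publ. RIMS* 41 (2005), 223–250; arXiv:math/0309142.

[Kat] S. Kato, Demazure character formula for semi-infinite flag varieties, *Math. Ann.* 371 (2018); arXiv:1605.04953.

[M] I. G. Macdonald, *Affine Hecke Algebras and Orthogonal Polynomials*, Cambridge University Press, 2003.

[NNS1] S. Naito, F. Nomoto and D. Sagaki, Specialization of nonsymmetric Macdonald polynomials at $t=\infty$ and Demazure submodules of level-zero extremal weight modules, *Trans. Amer. Math. Soc.* 370 (2018); arXiv:1511.07005.

[NNS2] S. Naito, F. Nomoto and D. Sagaki, Representation-theoretic interpretation of Cherednik–Orr's recursion formula for the specialization of nonsymmetric Macdonald polynomials at $t=\infty$, *Transform. Groups* 24 (2019).

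[NS16] S. Naito and D. Sagaki, Demazure submodules of level-zero extremal weight modules and specializations of Macdonald polynomials, *Math. Z.* 283 (2016); arXiv:1404.2436.

[NS] S. Naito and D. Sagaki, Level-zero van der Kallen modules and specialization of nonsymmetric Macdonald polynomials at $t=\infty$, *Transform. Groups* 26 (2021); arXiv:1802.06339.

[OS] D. Orr and M. Shimozono, Specializations of nonsymmetric Macdonald–Koornwinder polynomials, *J. Algebraic Combin.* 47 (2018).
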